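\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title[Linear independence of coherent systems by counting dimensions]
{Linear independence of coherent systems \\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Enstad and van Velthoven: coherent systems over an amenable discrete subgroup are linearly independent if its twisted group ring has no nontrivial zero divisors. The proof compares two bounds for the dimension of the span of a finite subsystem, one from the Cauchy--Schwarz inequality and one from the rank--nullity theorem. It uses neither operator algebras nor decay assumptions. We deduce linear independence over discrete subgroups of nilpotent Lie groups, including Linnell's theorem on time-frequency translates in every dimension.
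\end{abstract}

\maketitle

\section{Introduction}
The time-frequency translate of a function $g \in L^2(\R^d)$ by $(x,\xi) \in \R^{2d}$ is
\begin{equation} \label{eq:TF}
\pi(x,\xi) g(t) = e^{2\pi i \xi \cdot t} g(t-x), \qquad t \in \R^d .
\end{equation}
Heil, Ramanathan and Topiwala \cite{HRT} conjectured that distinct time-frequency translates of a nonzero function are always linearly independent. A counterexample was recently given in \cite{FPVV}. For points that lie in a discrete subgroup, however, the conjecture holds by a theorem of Linnell \cite{Linnell}.

\begin{theorem} \label{thm:linnell}
If $\Gamma$ is a discrete subgroup of $\R^{2d}$ and $g \in L^2(\R^d)$ is nonzero, then the functions $\pi(\gamma) g$, $\gamma \in \Gamma$, are linearly independent.
\end{theorem}

Linnell's argument rests on von Neumann algebras. Other proofs are available for $d=1$ \cite{ABP, BS} and for symplectic images of product lattices \cite{DG}. The simplest earlier proof of the full statement that we know is due to Enstad and van Velthoven \cite{EvV}, who also extended it to other groups. Building on \cite{Elek, LPR}, they transfer a linear dependence from the representation space to $L^2(G)$, where $G$ is the ambient group, then to $\ell^2(\Gamma)$, and finally to finitely supported sequences. This involves a decomposition of the regular representation, the commutation theorem and the trace for twisted group von Neumann algebras, and an approximation theorem for the von Neumann dimension of a kernel.

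The aim of this note is to prove the three main theorems of \cite{EvV}, in their full generality, without any of these steps. We describe the method first and the general statements afterwards.

\subsection{Proof strategy} \label{sec:strategy}
Suppose that a nonzero $g$ satisfies a nontrivial linear relation supported on a finite set $K \subseteq \Gamma$. Writing the group multiplicatively, we show that there is $\kappa > 0$ such that
\begin{equation} \label{eq:strategy}
\kappa \, |FK| \;\leq\; \dim \spn \{ \pi(\gamma) g : \gamma \in FK \} \;\leq\; |FK| - |F|
\end{equation}
for all finite $F \subseteq \Gamma$. The first inequality (Lemma~\ref{lem:lower}) holds because the short-time Fourier transforms of the functions $\pi(\gamma) g$ carry equal amounts of mass on disjoint sets. The second (Lemma~\ref{lem:upper}) holds because translating the given relation by the elements of $F$ produces $|F|$ independent relations. If $F$ is a large cube in $\Gamma \cong \Z^k$, then $|F|/|FK|$ is close to $1$, and the two inequalities contradict each other.

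The closest precedent is an unpublished argument of Thiele, described in the introduction of \cite{DG}. It also compares upper and lower bounds for the dimension of the span over a large part of a lattice in $\R^{2d}$. Its lower bound comes from almost orthogonality and requires time-frequency decay of $g$. Our contribution is to observe that a lower bound proportional to the number of points holds for every nonzero $g$, on any group, with a proof of a few lines. Together with the zero divisor hypothesis of \cite{EvV}, this carries the comparison to the general case. The proof of the lower bound is in the spirit of the trace estimates used for density theorems, see, e.g., \cite{RS, PvV}. Playing a volume term against a boundary term is also the idea behind \cite{DS, DG, Elek}.

\subsection{Extensions}
The same two inequalities give the following result, which is \cite[Theorem~1.2]{EvV}.

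\begin{theorem} \label{thm:nilpotent}
Suppose that $(\pi, \Hpi)$ is an irreducible, square-integrable, projective unitary representation of a connected, simply connected, nilpotent Lie group $G$. If $\Gamma$ is a discrete subgroup of $G$ and $g \in \Hpi$ is nonzero, then the vectors $\pi(\gamma) g$, $\gamma \in \Gamma$, are linearly independent.
\end{theorem}

Both theorems are special cases of Theorem~\ref{thm:general} below, which is \cite[Theorem~4.1]{EvV}. It applies to any projective representation with an admissible vector and any amenable discrete subgroup whose twisted group ring has no nontrivial zero divisors. For nilpotent Lie groups we check the last condition with a lexicographic order, so that the theory of locally indicable groups used in \cite{EvV} is not needed either.

\subsection*{Notation}
We write $|E|$ for the cardinality of a finite set $E$, and $FK = \{ \gamma\gamma' : \gamma \in F,\ \gamma' \in K \}$. The finitely supported complex sequences on $\Gamma$ form the space $\C\Gamma$, and those supported in $E \subseteq \Gamma$ form the subspace $\C E$. The symbol $\pi(E) g$ stands for the indexed family $(\pi(\gamma) g)_{\gamma \in E}$. Such a family is called linearly independent if each of its finite subfamilies is.

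\section{Dimension of finite coherent systems} \label{sec:dimension}
This section proves the two inequalities in \eqref{eq:strategy}. Let $G$ be a second-countable locally compact group with identity $e$ and left Haar measure $dx$, and let $\Gamma$ be a discrete subgroup. Let $(\pi, \Hpi)$ be a \emph{$\sigma$-projective unitary representation} of $G$. That is, $\pi$ is a measurable map from $G$ to the unitary operators on $\Hpi$ with
\begin{equation} \label{eq:projective}
\pi(x)\pi(y) = \sigma(x,y)\,\pi(xy), \qquad x, y \in G,
\end{equation}
where $\sigma$ is a $2$-cocycle with values in the unit circle. For $f, h \in \Hpi$, put $V_h f(x) = \langle f, \pi(x) h \rangle$. The vector $h$ is \emph{admissible} if
\begin{equation} \label{eq:admissible}
\int_G |V_h f(x)|^2 \, dx = \| f \|^2 \qquad \text{for all } f \in \Hpi .
\end{equation}
Since $|\sigma| = 1$ and $\pi(y)$ is unitary, \eqref{eq:projective} gives
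\begin{equation} \label{eq:covariance}
|V_h (\pi(y) f)(yx)| = |\langle \pi(y) f, \pi(y)\pi(x) h \rangle| = |V_h f(x)|, \qquad x, y \in G .
\end{equation}

\subsection{Lower bound}
The first lemma is the only analytic step in the argument.

\begin{lemma} \label{lem:lower}
Suppose that $\pi$ has an admissible vector $h$. For every nonzero $g \in \Hpi$ there is $\kappa > 0$ such that
\[
\dim \spn \pi(E) g \geq \kappa \, |E| \qquad \text{for all finite } E \subseteq \Gamma .
\]
\end{lemma}

\begin{proof}
We may assume that $\| g \| = 1$. As $\Gamma$ is discrete, there is an open neighborhood $W$ of $e$ with $WW^{-1} \cap \Gamma = \{ e \}$. Countably many right translates of $W$ cover $G$, so by \eqref{eq:admissible} one of them, say $U$, satisfies
\[
\kappa := \int_U |V_h g(x)|^2 \, dx > 0 .
\]
The sets $\gamma U$, $\gamma \in \Gamma$, are pairwise disjoint because $UU^{-1} = WW^{-1}$.

Let $f_1, \ldots, f_n$ be an orthonormal basis of $\spn \pi(E) g$. For $\gamma \in E$ we have $\pi(\gamma) g = \sum_j c_j f_j$ with $\sum_j |c_j|^2 = 1$, so the Cauchy--Schwarz inequality gives $|V_h(\pi(\gamma) g)|^2 \leq \sum_j |V_h f_j|^2$ pointwise. Using \eqref{eq:admissible}, the disjointness of the sets $\gamma U$, and then \eqref{eq:covariance} with the left invariance of $dx$, we obtain
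\[
n = \int_G \sum_{j=1}^n |V_h f_j(x)|^2 \, dx
\geq \sum_{\gamma \in E} \int_{\gamma U} |V_h(\pi(\gamma) g)(x)|^2 \, dx
= \kappa \, |E| . \qedhere
\]
\end{proof}

\subsection{Upper bound}
The \emph{twisted group ring} $\C(\Gamma,\sigma)$ is the space $\C\Gamma$ with the product
\[
(a *_\sigma b)(\gamma'') = \sum_{\gamma\gamma' = \gamma''} \sigma(\gamma,\gamma')\, a(\gamma)\, b(\gamma'), \qquad \gamma'' \in \Gamma .
\]
It has \emph{no nontrivial zero divisors} if the product of two nonzero elements is always nonzero. For $a \in \C\Gamma$, write $\pi(a) = \sum_{\gamma} a(\gamma) \pi(\gamma)$. Then $\pi(a *_\sigma b) = \pi(a)\pi(b)$ by \eqref{eq:projective}.

\begin{lemma} \label{lem:upper}
Suppose that $\C(\Gamma,\sigma)$ has no nontrivial zero divisors. Let $g \in \Hpi$, and let $a \in \C\Gamma$ be a nonzero sequence with support $K$ such that $\pi(a) g = 0$. Then
\[
\dim \spn \pi(FK) g \leq |FK| - |F| \qquad \text{for all finite } F \subseteq \Gamma .
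\]
\end{lemma}

\begin{proof}
The linear map $T \colon \C(FK) \to \Hpi$ given by $Tc = \pi(c) g$ has range $\spn \pi(FK) g$. If $b \in \C F$, then $b *_\sigma a$ is supported in $FK$, and
\[
T(b *_\sigma a) = \pi(b)\pi(a) g = 0 .
\]
The linear map $b \mapsto b *_\sigma a$ is injective by assumption, so $\dim \ker T \geq |F|$. The rank--nullity theorem gives the claim.
\end{proof}

\section{Zero divisors for nilpotent Lie groups}
We now check the hypothesis of Lemma~\ref{lem:upper} in the setting of Theorems~\ref{thm:linnell} and~\ref{thm:nilpotent}. The proof is the classical leading-term argument for ordered groups (see, e.g., \cite[Chapter~1]{CR}), which is unaffected by a cocycle.

\begin{proposition} \label{prop:domain}
Let $\Gamma$ be a subgroup of a connected, simply connected, nilpotent Lie group $G$, and let $\sigma$ be a $2$-cocycle on $\Gamma$. Then $\C(\Gamma,\sigma)$ has no nontrivial zero divisors.
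\end{proposition}

\begin{proof}
We first find a total order on $G$ that is invariant under left and right multiplication. For $G = \R^{2d}$ this is just the lexicographic order. In general, the exponential map identifies $G$ with its Lie algebra $\fg$, and the product is given by the Baker--Campbell--Hausdorff formula: $xy$ equals $x + y$ plus a finite linear combination of iterated brackets of $x$ and $y$ \cite[Theorem~1.2.1]{CG}. Refining the lower central series gives a basis $X_1, \ldots, X_m$ of $\fg$ for which the spaces $\fg_j = \spn\{ X_j, \ldots, X_m \}$ satisfy $[\fg, \fg_j] \subseteq \fg_{j+1}$, where $\fg_{m+1} = \{0\}$. If $y' - y \in \fg_j$, then replacing $y$ by $y'$ changes every bracket term by an element of $\fg_{j+1}$. Hence
\[
xy' - xy \;\equiv\; y' - y \;\equiv\; y'x - yx \pmod{\fg_{j+1}} \qquad \text{for all } x \in G .
\]
For $y \neq y'$, these three differences therefore have the same first nonzero coordinate, in both position and value. So the lexicographic order on coordinates has the required invariance.

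Now let $a, b \in \C\Gamma$ be nonzero, and put $\alpha = \max \supp(a)$ and $\beta = \max \supp(b)$. For $\gamma \in \supp(a)$ and $\gamma' \in \supp(b)$ we have $\gamma\gamma' \leq \alpha\gamma' \leq \alpha\beta$, with equality throughout only if $\gamma = \alpha$ and $\gamma' = \beta$. Thus $(a *_\sigma b)(\alpha\beta) = \sigma(\alpha,\beta)\, a(\alpha)\, b(\beta) \neq 0$.
\end{proof}

\section{Proofs of the main theorems}
We use amenability in the form of F{\o}lner's condition: a countable group $\Gamma$ is \emph{amenable} if it has nonempty finite subsets $F_n$ with $|F_n\gamma \setminus F_n| / |F_n| \to 0$ for every $\gamma \in \Gamma$. (Replacing $F_n$ by $F_n^{-1}$ gives the left-handed version used in \cite{EvV}.) For every nonempty finite $K \subseteq \Gamma$ we have $|F_n| \leq |F_n K| \leq |F_n| + \sum_{\gamma \in K} |F_n\gamma \setminus F_n|$, and hence
\begin{equation} \label{eq:folner}
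\lim_{n \to \infty} \frac{|F_n|}{|F_n K|} = 1 .
\end{equation}

\begin{theorem} \label{thm:general}
Suppose that $(\pi, \Hpi)$ is a $\sigma$-projective unitary representation of a second-countable locally compact group $G$, and that $\pi$ has an admissible vector. Let $\Gamma \leq G$ be an amenable discrete subgroup for which $\C(\Gamma,\sigma)$ has no nontrivial zero divisors. Then $\pi(\Gamma) g$ is linearly independent for every nonzero $g \in \Hpi$.
\end{theorem}

\begin{proof}
Suppose that $g \neq 0$ and that $\pi(a) g = 0$ for some nonzero $a \in \C\Gamma$, with support $K$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, there is $\kappa > 0$, independent of $n$, such that
\[
\kappa \, |F_n K| \leq \dim \spn \pi(F_n K) g \leq |F_n K| - |F_n| .
\]
Dividing by $|F_n K|$ and using \eqref{eq:folner} gives $\kappa \leq 0$, a contradiction.
\end{proof}

It remains to check the hypotheses of Theorem~\ref{thm:general} in the two cases from the introduction.

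\begin{proof}[Proof of Theorem~\ref{thm:linnell}]
The operators \eqref{eq:TF} satisfy \eqref{eq:projective} with $\sigma((x,\xi),(x',\xi')) = e^{-2\pi i x \cdot \xi'}$. Any unit vector $h \in L^2(\R^d)$ is admissible, since Plancherel's theorem in the variable $\xi$ gives
\[
\int_{\R^d} \int_{\R^d} |V_h f(x,\xi)|^2 \, d\xi \, dx
= \int_{\R^d} \int_{\R^d} |f(t)|^2 \, |h(t-x)|^2 \, dt \, dx = \| f \|^2 .
\]
The group $\Gamma$ is isomorphic to some $\Z^k$, in which the cubes $\{1, \ldots, n\}^k$ satisfy F{\o}lner's condition. By Proposition~\ref{prop:domain}, the ring $\C(\Gamma,\sigma)$ has no nontrivial zero divisors. Hence Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Square-integrability means that $V_h h \in L^2(G)$ for some nonzero $h \in \Hpi$. As $\pi$ is irreducible, the orthogonality relations then provide a constant $C > 0$ with $\int_G |V_h f(x)|^2 \, dx = C \| f \|^2$ for all $f \in \Hpi$; see \cite{DM}, and \cite{Aniello} for projective representations. Thus $C^{-1/2} h$ is admissible. The group $\Gamma$ is nilpotent, and nilpotent groups are amenable \cite[Chapter~4]{CSC}. By Proposition~\ref{prop:domain}, the ring $\C(\Gamma,\sigma)$ has no nontrivial zero divisors, so Theorem~\ref{thm:general} applies again.
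\end{proof}

\end{document}
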